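\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,eucal}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]
\def\Ssect#1#2{\bigskip\begin{sub}\label{#2}{\sc #1}\rm\medskip}
\def\HHom{\mathop{\mathcal Hom}\nolimits}
\def\Ann{\mathop{\rm Ann}\nolimits}
\def\ov#1{\overline{#1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}
\def\contentsname{Summary}

\title[Reachable sheaves on ribbons]{Reachable sheaves on ribbons and gluing
on two open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em ribbon} is a double structure $Y$ on a smooth projective curve $C$, the
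ideal of $C$ in $Y$ being a line bundle on $C$. Suppose that $Y$ is the special
fibre of a maximal reducible deformation, so that the other fibres have two
smooth components. J.-M.~Dr\'ezet proved that every quasi locally free sheaf on
$Y$ is then {\em reachable}: after a base change, it extends to a flat family
of sheaves on the fibres.

We give a short elementary proof of this theorem. The sheaf is defined by a
single transition matrix, this matrix lifts, and Hensel's lemma provides two
open sets on which the lifted matrix can be used for gluing. With one more local
computation, the same argument shows that every coherent sheaf on $Y$ is
reachable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve over $\C$. A {\em ribbon} on $C$
is a projective scheme $Y$ with $Y_{red}=C$, such that the ideal sheaf $\ki_C$
of $C$ in $Y$ has square zero and is a line bundle $L$ on $C$. Ribbons are the
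case of multiplicity 2 of the primitive multiple curves of C.~B\u anic\u a and
O.~Forster \cite{ba_fo}. Their classification is due to D.~Bayer and
D.~Eisenbud \cite{ba_ei}. For coherent sheaves on ribbons and their moduli, see
\cite{dr2} and \cite{sa_vi}.

\Ssect{Deformations to curves with two components}{def1}

Let $S$ be a smooth connected curve and $P\in S$. Following J.-M.~Dr\'ezet
(\cite{dr7}, \cite{dr8}, \cite[6.1]{dr}), a flat
projective\footnote{Families of curves are projective by definition in
\cite[2.4]{dr8}. Asking only for projective fibres gives the same notion here,
because the fibres are connected (\cite[15.7.10]{ega}).} morphism
$\pi:\kc\to S$ with $\pi^{-1}(P)=Y$ is called a {\em maximal reducible
deformation} of $Y$ if
\begin{enumerate}
\item[--] $\kc$ is reduced and has two irreducible components $\kc_1$, $\kc_2$;
\item[--] each $\kc_i$ is flat on $S$ with smooth irreducible fibres, and its
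fibre over $P$ is $C$;
\item[--] over every point other than $P$, the fibres of $\kc_1$ and $\kc_2$ are
transverse.
\end{enumerate}
All fibres are taken as schemes. By \cite{dr7} and \cite{dr8}, such a
deformation exists if $L$ is trivial or is the ideal sheaf of a reduced divisor
of $C$. Throughout this paper we fix one maximal reducible deformation $\pi$,
and we make no assumption on $L$.
\end{sub}

\Ssect{Deformations of sheaves}{def2}

Let $E$ be a coherent sheaf on $Y$. It is {\em quasi locally free} if there are
integers $a,b\geq 0$ such that $E_x\simeq a\ko_{Y,x}\oplus b\ko_{C,x}$ for all
$x\in Y$. It is {\em reachable} if one can find a non constant morphism
$f:S'\to S$ from a smooth connected curve, a point $P'$ over $P$, and a coherent
sheaf on $\kc\times_SS'$, flat on $S'$, whose restriction to the fibre over $P'$
is isomorphic to $E$. Our purpose is to give a simple proof of the main result
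of \cite{dr} (theorems 1.2.1 and 7.1.2 of that paper):

\begin{subsub}\label{main}{\bf Theorem (Dr\'ezet): } If $E$ is quasi locally
free, then $E$ is reachable.
\end{subsub}

The precise statement is theorem \ref{theo1}. It includes two complements
recorded in \cite[1.1]{dr9}: $f$ can be taken unramified, and $E$ can be
deformed in two ways, one for each component of $\kc$. The method also gives a
stronger result, which to our knowledge is new (theorem \ref{theo2}):

\begin{subsub}\label{main2}{\bf Theorem: } All coherent sheaves on $Y$ are
reachable.
\end{subsub}
\end{sub}

\Ssect{The proof of the main theorem}{pro}

The only earlier proof of theorem \ref{main} that we know is that of \cite{dr}.
There, $\kc$ is blown up so as to separate the components of the general fibre.
The theorem is proved on the blown-up family by means of semi-universal families
of vector bundles and their Kodaira-Spencer maps (2.7 and 6.6). To come back to
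$\kc$, one compares the Ext groups on $Y$ and on its blowing-up (5.2), and
corrects the remaining error by an extension concentrated on $C$ (7.2 and 7.3).

We use none of these steps. Let $\km=a\ko_\kc\oplus b\ko_{\kc_1}$. Since $Y$ is a
curve, $E$ is obtained by gluing two copies of $\km_{|Y}$, on {\em two} open
sets $U_0$, $U_1$, by one automorphism $g$. There is no cocycle condition to
preserve, and $g$ lifts entry by entry to an automorphism of $\km$, defined
outside a closed subset $Z\subset\kc$. The only obstacle to gluing is that a
connected component of $Z$ may meet both $Y\setminus U_0$ and $Y\setminus U_1$.
An \'etale base change, obtained by factoring one polynomial, removes it.

The ingredients have the following origins. The sheaf $\km$ is the local model
of the {\em regular sheaves} of \cite[6.4]{dr}. Transition matrices of quasi
locally free sheaves appear in \cite[5.2]{dr} and are studied systematically in
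\cite{dr26}. The use of two open sets is the \v Cech form of the classical
remark that locally trivial deformations on a curve are unobstructed. Lemma
\ref{cover} is a case of the \'etale local splitting of finite morphisms
(\cite[18.5, 18.12]{ega}), with the usual proof. A.~Grothendieck uses this
splitting in a similar spirit to extend divisors and line bundles from the
special fibre of a curve over a henselian ring (\cite[21.9]{ega}).
\end{sub}

\Ssect{Outline of the paper}{outl}

{\bf Section 2} gives two general lemmas on open subsets of $Y$ and $\kc$.

In {\bf Section 3} we lift transition matrices from $Y$ to $\kc$.

In {\bf Section 4} we prove theorem \ref{main}.

{\bf Section 5} is a complement, not needed for theorem \ref{main}. It contains
the proof of theorem \ref{main2}.
\end{sub}

\bigskip

{\bf Notations -- } Varieties are quasi-projective schemes over $\C$. Thus a
finite set of points has a basis of affine neighbourhoods, and the intersection
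of two affine open subsets is affine. Points are closed unless otherwise stated.

-- An {\em \'etale neighbourhood} of $P$ is an \'etale morphism $f:S'\to S$,
where $S'$ is a smooth connected curve, together with a point $P'$ over $P$. In
particular $f$ is not constant. A prime denotes pull-back by $f$, for instance
$\kc'=\kc\times_SS'$. We identify the fibre of $\kc'$ over $P'$ with $Y$.

-- We often use Nakayama's lemma in the following form: over a noetherian local
ring, an endomorphism of a module of finite type which is surjective modulo the
maximal ideal is surjective, hence bijective.

\section{Preliminaries}

\Ssect{Isomorphisms near a finite set}{fin}

\begin{subsub}\label{semi}{\bf Lemma: } Let $E$, $F$ be coherent sheaves on $Y$
and $T\subset Y$ a finite set. If $F_x\simeq E_x$ for every $x\in T$, then $F$
and $E$ are isomorphic on a neighbourhood of $T$.
\end{subsub}

\begin{proof} Let $\kh=\HHom(F,E)$, and choose isomorphisms $\psi_x\in\kh_x$ for
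$x\in T$. On an affine neighbourhood of $T$, the Chinese remainder theorem gives
a section $\phi$ of $\kh$ such that $\phi_x\equiv\psi_x$ modulo $\mm_x\kh_x$ for
every $x\in T$. Then $\psi_x^{-1}\phi_x$ induces the identity of $F_x/\mm_xF_x$,
so $\phi_x$ is bijective by Nakayama's lemma. Hence the kernel and cokernel of
$\phi$ vanish near $T$.
\end{proof}
\end{sub}

\Ssect{Extension of open covers}{hensel}

(cf. \cite[18.5, 18.12]{ega})

\begin{subsub}\label{cover}{\bf Lemma: } Let $Y=U_0\cup U_1$ be a cover by two
nonempty open subsets, and $W\subset\kc$ an open subset such that
$W\cap Y=U_0\cap U_1$. Then there exist an \'etale neighbourhood of $P$ and an
open cover $\kc'=V_0\cup V_1$ such that
\[V_0\cap Y=U_0 \ , \qquad V_1\cap Y=U_1 \ , \qquad V_0\cap V_1=W' \ . \]
\end{subsub}

\begin{proof} Let $Z=\kc\setminus W$, with its reduced structure. It is
projective over $S$, and $Z\cap Y$ is the disjoint union of the finite sets
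$T_i=Y\setminus U_i$, $i=0,1$. After replacing $S$ with an affine neighbourhood
of $P$, we may therefore assume that $Z$ is finite over $S$, hence affine. Choose
$h\in\ko(Z)$ with value $0$ on $T_0$ and $1$ on $T_1$, and a monic polynomial
$Q\in\ko(S)[X]$ such that $Q(h)=0$. For $s\in S$ let $Q_s\in\C[X]$ be its value
at $s$. Write $Q_P=X^mH_0$ with $H_0(0)\neq 0$, and let $n=\deg(H_0)$.

Consider the multiplication map $(G,H)\mapsto GH$, from pairs of monic
polynomials of degrees $m$, $n$ to monic polynomials of degree $m+n$. Its
differential is
\[(\gamma,\delta)\longmapsto\gamma H+G\delta \qquad
(\deg(\gamma)<m, \ \deg(\delta)<n) \ . \]
If $G$ and $H$ are coprime it is injective, hence bijective. So multiplication
is \'etale on the open set of coprime pairs, and by base change the variety
\[\{(s,G,H) \ ; \ s\in S, \ GH=Q_s, \ G\text{ and }H\text{ coprime}\}\]
is \'etale over $S$. Let $S'$ be its connected component through
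$P'=(P,X^m,H_0)$.

Over $S'$ we have $Q=GH$, and at no point of $S'$ do $G$ and $H$ have a common
root. Hence $Z'$ is the disjoint union of the closed subsets $Z_0=\{G(h)=0\}$
and $Z_1=\{H(h)=0\}$. Over $P'$, the function $H(h)=H_0(h)$ has no zero on
$T_0$, and $G(h)=h^m$ has no zero on $T_1$. So $Z_i\cap Y=T_i$, and we take
$V_i=\kc'\setminus Z_i$.
\end{proof}
\end{sub}

\section{Coherent sheaves on reducible deformations of ribbons}

\Ssect{The local model}{model}

Let $\ki_i$ be the ideal sheaf of $\kc_i$ in $\kc$, $i=1,2$. We have
\begin{equation}\label{equ1}
\ki_1\ki_2=0 \ , \qquad \ki_i\ko_Y=\ki_C \ , \qquad
\Ann_{\ko_Y}(\ki_C)=\ki_C \ .
\end{equation}
These equalities hold because, respectively, $\kc$ is reduced, the fibre of
$\kc_i$ over $P$ is $C$, and $\ki_C$ is a line bundle on $C$. Given integers
$a,b\geq 0$, let
\[\km \ = \ a\ko_\kc\oplus b\ko_{\kc_1} \ . \]
This sheaf is flat on $S$, and $\km_{|Y}=a\ko_Y\oplus b\ko_C$.
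\end{sub}

\Ssect{Lifting of transition matrices}{lifting}

For theorem \ref{main} we need only the case $\kf=\km_{|\Omega}$ of the next
lemma.

\begin{subsub}\label{lift}{\bf Lemma: } Let $\Omega\subset\kc$ be an affine open
subset, $U=\Omega\cap Y$, and $\kf$ a coherent sheaf on $\Omega$ such that
$\kf_x\simeq\km_x$ for every $x\in U$. Then every isomorphism
$g:\km_{|U}\to\kf_{|U}$ is the restriction of an isomorphism
$\widetilde g:\km_{|W}\to\kf_{|W}$, for some open subset $W\subset\Omega$ with
$W\cap Y=U$.
\end{subsub}

\begin{proof} Let $x\in U$. We first show that every endomorphism of
$(\km_{|Y})_x$ lifts to $\km_x$. Such an endomorphism is a matrix. Each entry has
source and target among $\ko_{Y,x}$ and $\ko_{C,x}$, and is determined by the
image $e$ of $1$. If the source is $\ko_{Y,x}$, or if the target is $\ko_{C,x}$,
any lift of $e$ defines a lift of the entry. There remains the case of an entry
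$\ko_{C,x}\to\ko_{Y,x}$. Here $\ki_{C,x}e=0$, so by (\ref{equ1}) $e$ belongs to
$\ki_{C,x}$ and has a lift in $\ki_{2,x}$. This lift is annihilated by
$\ki_{1,x}$, so it defines a morphism $\ko_{\kc_1,x}\to\ko_{\kc,x}$, as
required.

It follows that the restriction morphism
\[\HHom(\km_{|\Omega},\kf)\longrightarrow\HHom(\km_{|U},\kf_{|U})\]
of coherent sheaves on $\Omega$ is surjective. Since $\Omega$ is affine, $g$
lifts to a morphism $\widetilde g:\km_{|\Omega}\to\kf$. By Nakayama's lemma,
$\widetilde g_x$ is bijective for every $x\in U$. We take for $W$ the open subset
on which $\widetilde g$ is an isomorphism.
\end{proof}
\end{sub}

\section{Quasi locally free sheaves as limit sheaves}

\Ssect{Reachable sheaves}{reach}

Theorem \ref{main} is contained in the following statement.

\begin{subsub}\label{theo1}{\bf Theorem: } Let $E$ be a coherent sheaf on $Y$
such that $E_x\simeq a\ko_{Y,x}\oplus b\ko_{C,x}$ for every $x\in Y$. Then there
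exist an \'etale neighbourhood of $P$ and a coherent sheaf $\E$ on $\kc'$,
locally isomorphic to $a\ko_{\kc'}\oplus b\ko_{\kc'_1}$ and hence flat on $S'$,
such that $\E_{|Y}\simeq E$.
\end{subsub}

In particular the restrictions of $\E$ to the reduced fibres are torsion free,
of rank $a+b$ on the first component and $a$ on the second. Exchanging $\kc_1$
and $\kc_2$ gives a deformation of $E$ with these ranks reversed.
\end{sub}

\Ssect{Proof of theorem \ref{theo1}}{pr1}

By lemma \ref{semi}, applied to one point of $Y$, there is an affine open subset
$\Omega_0\subset\kc$ such that $U_0=\Omega_0\cap Y$ is nonempty, with an
isomorphism $\phi_0:\km_{|U_0}\to E_{|U_0}$. By the same lemma, the finite set
$Y\setminus U_0$ has an affine neighbourhood $\Omega_1\subset\kc$ with an
isomorphism $\phi_1:\km_{|U_1}\to E_{|U_1}$, where $U_1=\Omega_1\cap Y$. Thus
$Y=U_0\cup U_1$, and $E$ is obtained by gluing $\km_{|U_0}$ to $\km_{|U_1}$ by the
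automorphism $g=\phi_1^{-1}\phi_0$ of $\km_{|U_0\cap U_1}$.

Lemma \ref{lift}, applied to $\Omega_0\cap\Omega_1$, lifts $g$ to an automorphism
$\widetilde g$ of $\km_{|W}$, where $W\cap Y=U_0\cap U_1$. Lemma \ref{cover}
gives an \'etale neighbourhood of $P$ and an open cover $\kc'=V_0\cup V_1$ with
$V_i\cap Y=U_i$ and $V_0\cap V_1=W'$. Let $\E$ be the sheaf obtained by gluing
$\km'_{|V_0}$ to $\km'_{|V_1}$ by the pull-back of $\widetilde g$. It is locally
isomorphic to $\km'$. Its restriction to $Y$ is obtained by gluing $\km_{|U_0}$
to $\km_{|U_1}$ by $g$, so it is isomorphic to $E$. \qed
\end{sub}

\section{Arbitrary coherent sheaves}

In \ref{pr1} the form of $\km$ matters only along $U_0\cap U_1$. To treat an
arbitrary coherent sheaf, it is therefore enough to deform it near a finite set,
in such a way that the deformation is generically isomorphic to some $\km$.

\Ssect{Deformations near a finite set}{loc}

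\begin{subsub}\label{prop1}{\bf Proposition: } Let $E$ be a coherent sheaf on $Y$
and $T\subset Y$ a nonempty finite set. Then there exist integers $a,b\geq 0$, an
affine neighbourhood $\Omega\subset\kc$ of $T$, and a coherent sheaf $\kf$ on
$\Omega$, flat on $S$, such that $\kf_{|\Omega\cap Y}\simeq E_{|\Omega\cap Y}$
and $\kf_x\simeq\km_x$ for every $x\in(\Omega\cap Y)\setminus T$.
\end{subsub}

\begin{proof} Let $A$ be the semi-local ring of $\kc$ at $T$, $t$ a uniformiser
of $\ko_{S,P}$, and let a bar denote reduction modulo $t$. The semi-local ring
$R$ of $C$ at $T$ is a principal ideal domain. So the ideal of $C$ in $\ov A$ is
a free $R$-module, with one generator $z$. By (\ref{equ1}), $z$ has a lift $z_i$
in the ideal $I_i\subset A$ of $\kc_i$, and
\[z_1z_2=0 \ , \qquad A/(t,z_1)=A/(t,z_2)=R \ . \]
We have $I_1\subset(t,z_1)$, and $I_1\cap tA=tI_1$ because $\kc_1$ is flat on
$S$. Hence $I_1=(z_1)+tI_1$, and $I_1=(z_1)$ by Nakayama's lemma.

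\medskip

{\em Construction -- } Write the $\ov A$-module defined by $E$ as $\ov A^r/N$,
and let $N_1=N\cap z\ov A^r$. The $R$-modules $N/N_1$ and $N_1$ embed in $R^r$,
so they are free, say of ranks $m$ and $n$. Choose matrices $u:A^m\to A^r$ and
$v:A^n\to A^r$ such that the columns of $\ov u$ lie in $N$ and give a basis of
$N/N_1$, and the columns of $z\ov v$ form a basis of $N_1$. Then $u$ and $v$ are
injective over $R$. Since $zN\subset N_1$, there is a matrix $c:A^m\to A^n$ such
that $z\ov u=z\ov v\,\ov c$, that is, $u\equiv vc$ modulo $(t,z_2)$. After adding
a multiple of $t$ to $u$, we may assume that $u\equiv vc$ modulo $z_2$, whence
\begin{equation}\label{equ2}
z_1u \ = \ z_1vc \ .
\end{equation}
Let $K=uA^m+z_1vA^n$ and $F=A^r/K$. Then $F/tF=\ov A^r/N$.

\medskip

{\em Flatness -- } Since $t$ is not a zero divisor in $A$, it suffices to show
that $K\cap tA^r=tK$. Let $y=u\alpha+z_1v\beta$ belong to $tA^r$. As $u$ is
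injective over $R$, we have $\alpha\in(t,z_1)A^m$. By (\ref{equ2}) it follows
that $y\in z_1v\gamma+tK$ for some $\gamma\in A^n$. Then $z\ov v\,\ov\gamma=0$,
so $\gamma\in(t,z_2)A^n$. Since $z_1z_2=0$, we get $y\in tK$.

\medskip

{\em Generic structure -- } Let $\eta$ be the generic point of $Y$. The local
ring $A_\eta=\ko_{\kc,\eta}$ has residue field $\C(C)$. Over this field $u=vc$,
so $c$ is injective. Hence $c$ can be completed to an invertible $n\times n$
matrix $(c\,|\,d)$ over $A_\eta$. By (\ref{equ2}), $K_\eta$ is generated by the
columns of $u$ and of $z_1vd$. Over $\C(C)$ the matrix $(u\,|\,vd)$ equals
$v\,(c\,|\,d)$, which is injective, so its $n$ columns are part of a basis of
$A_\eta^r$. Therefore
\[F_\eta \ \simeq \ A_\eta^{r-n}\oplus(A_\eta/z_1A_\eta)^{n-m} \ = \ \km_\eta \ ,
\qquad\text{with } a=r-n, \ b=n-m \ . \]

\medskip

Now $F$ is the localisation at $T$ of a coherent sheaf $\kf$ on a neighbourhood
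of $T$. If this neighbourhood is small enough, $\kf$ is flat on $S$ and restricts
to $E$. The sheaves $\kf$ and $\km$ are isomorphic near $\eta$, hence at all but
finitely many points of $Y$. We remove the exceptional points which are not in
$T$, and take for $\Omega$ an affine neighbourhood of $T$ in what remains.
\end{proof}
\end{sub}

\Ssect{Global deformations}{glob}

\begin{subsub}\label{theo2}{\bf Theorem: } Let $E$ be a coherent sheaf on $Y$.
Then there exist an \'etale neighbourhood of $P$ and a coherent sheaf $\E$ on
$\kc'$, flat on $S'$, such that $\E_{|Y}\simeq E$.
\end{subsub}

\begin{proof} The integers $a$, $b$ of proposition \ref{prop1} do not depend on
$T$, since $a$ and $a+b$ are the ranks of $\ki_CE$ and $E_{|C}$ on $C$. By this
proposition and lemma \ref{semi}, there is an affine open subset
$\Omega_0\subset\kc$ such that $U_0=\Omega_0\cap Y$ is nonempty and
$E_{|U_0}\simeq\km_{|U_0}$. Let $\Omega_1$ and $\kf$ be given by the proposition
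for $T=Y\setminus U_0$, and let $U_1=\Omega_1\cap Y$. Then $E$ is obtained by
gluing $\km_{|U_0}$ to $\kf_{|U_1}$ by an isomorphism $g$ on $U_0\cap U_1$.

By lemma \ref{lift}, $g$ lifts to an isomorphism
$\widetilde g:\km_{|W}\to\kf_{|W}$, where $W\subset\Omega_0\cap\Omega_1$ and
$W\cap Y=U_0\cap U_1$. Take $S'$, $V_0$, $V_1$ as in lemma \ref{cover}, and glue
$\km'_{|V_0}$ to $\kf'_{|V_1\cap\Omega'_1}$ along $W'$ by the pull-back of
$\widetilde g$. We obtain a coherent sheaf on a neighbourhood of $Y$ in $\kc'$,
flat on $S'$ and restricting to $E$. Since $\kc'$ is proper over $S'$, this
neighbourhood becomes the whole of $\kc'$ after shrinking $S'$ around $P'$.
\end{proof}
\end{sub}

\end{document}
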